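\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Correlation energies of inhomogeneous electron systems from a convex minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the self-consistency loop of the inhomogeneous Singwi-Tosi-Land-Sj\"olander method by a convex minimization for an arbitrary closed-shell Kohn-Sham system. We prove that the minimum exists at every coupling, has a nonnegative pair density, obeys the Lieb-Oxford bound, is size consistent and is exact to second order. For jellium the scheme has the exact logarithmic and constant terms at high density, and an error below 1\% in the low-density limit. For helium, as for every two-electron system, it converges from above to the exact correlation energy when its single cutoff is raised.
\end{abstract}

\maketitle

It remains difficult to approximate the correlation energy of an inhomogeneous electron system in a way that can be trusted from weak to strong coupling. Dobson, Wang and Gould \cite{DWG} approached this problem by extending the pair-distribution closure of Singwi, Tosi, Land and Sj\"olander (STLS) \cite{STLS} to nonuniform systems. Their ISTLS scheme gives good energies for jellium slabs, surfaces \cite{Constantin} and atoms \cite{GD}. It is not derived from a minimum principle, however, and its equations are not known to have a solution in general. Its response function violates reciprocity \cite{Constantin}, and its parent theory yields negative pair distributions. In the atomic tests the iteration failed for C$^{2+}$, and convergence to a wrong solution could not be excluded for Be$^+$ and B$^+$ \cite{GD}.

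Other methods secure some of the missing properties. The random phase approximation (RPA) with the exact exchange kernel \cite{HG} is exact to second order, but becomes unstable in the dilute gas unless it is resummed \cite{Colonna}. Interaction-strength interpolation \cite{ISI} builds in the weak- and strong-coupling limits, but supplies no pair density and is not exact for two electrons. Coupled-cluster singles and doubles theory \cite{CC} is size consistent and exact for two electrons, but guarantees neither a solution nor a positive pair density. Variational two-electron density-matrix theory is convex and positive, and can be made exact through third order \cite{Hastings,Nakata}, but its standard forms are not size consistent \cite{Size}.

Here we present a ``convex ring-ladder'' (CRL) scheme. Like ISTLS, it takes a Kohn-Sham (KS) potential as input and determines the pair distribution for the system at hand, with no reference-system data. It contains one cutoff $\Gamma$. For every $1<\Gamma<\infty$ we prove the following.
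\begin{itemize}
\item[(a)] For a finite system with a KS gap, the minimum is attained at every coupling and every local minimum is global. The pair density and structure factor are nonnegative, and the Lieb-Oxford bound holds.
\item[(b)] The energy is additive for noninteracting subsystems.
\item[(c)] The weak-coupling limit is the full second-order G\"orling-Levy energy.
\item[(d)] For jellium, both Gell-Mann--Brueckner coefficients are exact, and the low-density limit is correct to 1\%.
\item[(e)] For two electrons the energy is an upper bound. It is exact if the true pair density nowhere exceeds $\Gamma$ times the KS one, and it always becomes exact as $\Gamma\to\infty$.
\end{itemize}
We know of no earlier approximation that combines these properties. All our results are analytic.

Several ingredients are old. Treating the kinetic energy as a functional of the pair density goes back to Ref.~\cite{PDFT}, and the oscillator form of the RPA is standard \cite{Plasmon}. Hypernetted-chain theories combine a ring term with a term in $|\nabla\sqrt g|^2$ \cite{HNC}. Positivity of $g$ has been imposed on RPA-like theories of uniform fluids \cite{ORPA}, and positivity conditions on the pair density have been used at strong coupling \cite{KhooYing}. The new step is to share the kinetic energy between ring and ladder terms by means of a projected exchange operator. This operator enters only the numerators of the two terms, so that convexity survives and the positivity boundaries do not move.

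We use atomic units, and a prime on a function means that it is evaluated at ${\bf r}'$. At density $n$ and coupling $\lambda$, the exact correlation energy is \cite{Levy}
\begin{equation}
E_c^{\rm exact}(\lambda)=\min_{\Psi\to n}\langle\Psi|\hat T+\lambda\hat V_{ee}|\Psi\rangle-T_s-\lambda(E_H+E_x). \label{exact}
\end{equation}
The KS Hamiltonian $h=-\frac12\nabla^2+v_{KS}$ acts in all space, or in one or more hard-walled boxes, and $v_{KS}$ is bounded apart from nuclear Coulomb singularities. The real orbitals $\phi_i,\phi_j$ are doubly occupied, and a gap separates them from the empty orbitals $\phi_a,\phi_b$, which include any continuum. We assume $n>0$ and put $v=1/|{\bf r}-{\bf r}'|$ and $\gamma=\sum_i\phi_i\phi_i'$. The KS pair density $n_2^0=nn'-2\gamma^2$ lies between $nn'/2$ and $nn'$.

Our variables are a real symmetric matrix $Z_{ia,jb}$ on particle-hole pairs, and orbital corrections $s_i({\bf r})$. The latter are orthogonal to all occupied orbitals and obey $\sum_i\phi_is_i=0$. They define
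\begin{equation}
n_2=n_2^0+x+y,\qquad x=2\sum Z_{ia,jb}\,\phi_i\phi_a\phi_j'\phi_b',\qquad y=-4\gamma\sum_i(\phi_is_i'+s_i\phi_i'). \label{n2}
\end{equation}
Both $x$ and $y$ integrate to zero over ${\bf r}'$, so the hole sum rule holds identically. We also need the ratio $G=n_2/n_2^0$ and the structure factor $S=n_2-nn'+n\delta({\bf r}-{\bf r}')$. If $L$ maps the pair $ia$ to $\sqrt2\phi_i\phi_a$, then the KS structure factor is $S_0=LL^\dagger$, and $S=L(1+Z)L^\dagger+y$.

Let $\varepsilon$ be the diagonal matrix of excitation energies $\varepsilon_{ia}=\varepsilon_a-\varepsilon_i$, and let $\Delta=\varepsilon_{ia}+\varepsilon_{jb}$. Define
\begin{equation}
\langle A,A'\rangle=\tfrac14{\rm Tr}(\varepsilon A^\dagger A'),\qquad \|s\|^2=2\sum_i\langle s_i|h-\varepsilon_i|s_i\rangle .
\end{equation}
The symmetric matrices with finite $\|Z\|^2=\langle Z,Z\rangle=\frac18\sum\Delta Z^2$ form a Hilbert space $\cal A$. The interaction part of the correlation energy is
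\begin{equation}
W=\tfrac12\iint v\,(x+y),\qquad \tfrac12\iint v\,x=2\langle B,Z\rangle,\qquad B_{ia,jb}=4(ia|jb)/\Delta ,
\end{equation}
where $(ia|jb)=\iint\phi_i\phi_a\,v\,\phi_j'\phi_b'$. In this notation the RPA treats the pairs as oscillators with covariance $1+Z$ \cite{Plasmon}:
\begin{equation}
E_c^{\rm RPA}=\min_{1+Z>0}\left[\langle Z,(1+Z)^{-1}Z\rangle+2\lambda\langle B,Z\rangle\right]. \label{rpa}
\end{equation}

To go further, introduce the exchange $(XZ)_{ia,jb}=Z_{ib,ja}$, which is a self-adjoint unitary operator on $\cal A$. Let $\Pi$ project onto the orthogonal complement of the amplitudes that have $x=0$. Since $\langle B,Z\rangle$ depends only on $x$, we have $\Pi B=B$. Put
\begin{equation}
\xi=\Pi X\Pi,\qquad a_R=\left(\frac{1-\xi^2}{1-\xi/2}\right)^{1/2},\qquad a_L=\frac{\xi}{(1-\xi/2)^{1/2}} . \label{xi}
\end{equation}
These operators are bounded because $-1\le\xi\le1$, and they satisfy $a_R^2+a_L^2=(1-\xi/2)^{-1}$. We shall find that $\xi=1$ for two electrons, whereas $\xi$ vanishes for amplitudes that couple separate bodies and at long wavelengths in jellium. The weights thus select the ring term where screening matters and the ladder term where pairs behave as isolated pairs.

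The ladder term requires a local form of $\|Z\|^2$. Let $D=2^{-1/2}\sqrt n\,\nabla\,n^{-1/2}$, and let ${\cal R}=D(D^\dagger D)^{-1/2}$ be the isometric factor in its polar decomposition. The part of a function that lies in $\ker D$ is kept as an extra component, so that $\cal R$ preserves all norms. Then
\begin{equation}
J_{ij}[Z]=\tfrac12\sum_{ab}\varepsilon_{ia}^{1/2}Z_{ia,jb}\,({\cal R}\phi_a)({\bf r})\,\phi_b({\bf r}'),\qquad \iint|J[Z]|^2=\|Z\|^2 ,
\end{equation}
where $|J|^2$ is summed over $i$, $j$ and components. The CRL correlation energy $E_c(\lambda)$ is the minimum of
\begin{equation}
F=T_R+T_L+\|s\|^2+\lambda W,\qquad T_R=\langle a_RZ,M^{-1}a_RZ\rangle,\qquad T_L=\iint\frac{|J[a_LZ]|^2}{\min(G,\Gamma)}, \label{F}
\end{equation}
over $Z$, $s$ and an auxiliary symmetric matrix $M$, subject to
\begin{equation}
n_2\ge0,\qquad S\ge0,\qquad 0\le M\le1+Z,\qquad M\le\Gamma . \label{con}
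\end{equation}
The first inequality is pointwise and the others are operator inequalities. When $1+Z\le\Gamma$ the best choice is simply $M=1+Z$. In $T_L$ we take $0/0=0$. For singular $M$, the term $T_R$ is defined by
\begin{equation}
\langle Y,M^{-1}Y\rangle=\sup_A\left[2\langle Y,A\rangle-\langle A,MA\rangle\right]. \label{sup}
\end{equation}
Below, $C$ denotes constants independent of $\lambda$.

We begin with (a). The constraints (\ref{con}) are convex. By Eq.~(\ref{sup}), $T_R$ is a supremum of linear functions of $(Z,M)$. The function $|J|^2/m$ is jointly convex and decreases with $m$, while $\min(G,\Gamma)$ is concave, so $T_L$ is convex too. Hence $F$ is convex, and every local minimum is global.

Write $u=(Z,s)$ and $\|u\|^2=\|Z\|^2+\|s\|^2$. Because of the gap, $C\|u\|$ bounds the operator norm of $Z$, the integral of $|x+y|$ and, by Hardy's inequality, $|W|$. Both denominators in Eq.~(\ref{F}) are at most $\Gamma$, so
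\begin{equation}
F\ge\frac{2}{3\Gamma}\|u\|^2-C\lambda\|u\| . \label{coer}
\end{equation}
A minimizing sequence therefore has a subsequence along which $u$ converges weakly and $M$ converges in the weak operator sense. The constraints pass to the limit. The term $T_R$ is lower semicontinuous by Eq.~(\ref{sup}), and $T_L$ is so by Fatou's lemma and convexity. Thus the minimum is attained. As a minimum of linear functions of $\lambda$, $E_c(\lambda)$ is concave. The value $W_\lambda$ at any minimizer is therefore nonincreasing in $\lambda$, and the adiabatic connection formula $E_c(1)=\int_0^1W_\lambda\,d\lambda$ holds automatically.

The Lieb-Oxford argument \cite{LO,LLS22} needs only the first two constraints. Let $\mu_{\bf r}$ be a spherical unit charge centred at $\bf r$, with size proportional to $n({\bf r})^{-1/3}$, and write $(f|g)=\frac12\iint fvg'$. Newton's theorem gives $v/2\ge(\mu_{\bf r}|\mu_{{\bf r}'})$, which may be integrated against $n_2\ge0$. The kernel $(\mu_{\bf r}|\mu_{{\bf r}'})$ is positive semidefinite, so its trace against $S$ is nonnegative. With $n_\mu=\int n({\bf r})\mu_{\bf r}\,d{\bf r}$, this gives
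\begin{equation}
E_x+W\ge(n_\mu|n_\mu)-(n|n)-\int n({\bf r})\,(\mu_{\bf r}|\mu_{\bf r})\,d{\bf r}.
\end{equation}
The right side depends only on $n$. For a suitable $\mu$, Sec.~2 of Ref.~\cite{LLS22} bounds it below by $-1.58\int n^{4/3}$. Since the kinetic terms are nonnegative,
\begin{equation}
E_x+E_c(\lambda)/\lambda\ge-1.58\int n^{4/3}\qquad\hbox{for all }\lambda>0 .
\end{equation}

For (b), take two closed-shell systems 1 and 2 in disjoint boxes, with a common gap and no mutual interaction. A particle-hole pair either belongs to one system or transfers charge, and $L$ annihilates pairs of the second kind. Hence $\Pi$ acts separately on the 11, 22 and intersystem blocks of $Z$, and annihilates the rest. The exchange $X$ preserves the 11 and 22 blocks, and maps the intersystem block to charge-transfer blocks. Therefore $\xi=\xi_1\oplus\xi_2\oplus0$. The operator $\cal R$ also splits, so $T_L$ is the sum of the two ladder terms. Restricting $A$ in Eq.~(\ref{sup}) to the 11 and 22 blocks shows that $T_R$ is at least the sum of the two ring terms. The parts of $s$ that transfer charge raise $\|s\|^2$ and leave $y$ unchanged. The restrictions of $(Z,s,M)$ to each system obey (\ref{con}), so $E_c\ge E_{c,1}+E_{c,2}$. The direct sum of the two minimizers, with $M=1$ on the remaining pairs, gives equality.

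For (c), set both denominators equal to one. At unit coupling this gives the quadratic functional
\begin{equation}
F_2(u)=\langle Z,(1-\xi/2)^{-1}Z\rangle+\|s\|^2+W(u).
\end{equation}
Its $Z$ part has the minimum $-\langle B,(1-\xi/2)B\rangle$, in which $\xi$ may be replaced by $X$ because $\Pi B=B$. Its $s$ part is $\|s\|^2+4\sum_i\langle s_i|\hat v_F|\phi_i\rangle$, where $\hat v_F$ is the Fock exchange operator. The multiplier of the condition $\sum_i\phi_is_i=0$ is the local exact-exchange potential $v_x$. Thus
\begin{equation}
\min F_2=-\sum_{iajb}\frac{(ia|jb)\,[2(ia|jb)-(ib|ja)]}{\Delta}-2\sum_{ia}\frac{|\langle\phi_a|\hat v_F-v_x|\phi_i\rangle|^2}{\varepsilon_{ia}}=E_c^{\rm GL2},
\end{equation}
which is the G\"orling-Levy energy including single excitations \cite{GL}. We must show that $E_c(\lambda)/\lambda^2\to\min F_2$ in spite of the denominators and constraints.

A minimizer has $F\le0$, so Eq.~(\ref{coer}) gives $\|u\|\le C\lambda$. Pass to a subsequence along which $u/\lambda$ converges weakly to some $\bar u$. Since $M\le1+C\lambda$, we have $T_R\ge\|a_RZ\|^2/(1+C\lambda)$. For any field $k$,
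\begin{equation}
T_L\ge2\lambda\iint k\cdot J[a_LZ]-\lambda^2\iint G\,|k|^2 . \label{test}
\end{equation}
Fields with $|k|^2\le Cn_2^0$ are dense in $L^2$, and for them $\iint|G-1||k|^2=O(\lambda)$. Taking the limit and then optimizing over $k$, we obtain $\liminf E_c/\lambda^2\ge F_2(\bar u)\ge\min F_2$.

For the opposite inequality we use a dense set of $u$ with $|x|,|y|\le Cnn'$. For $Z$, take the functions $\sum_{ab}Z_{ia,jb}\phi_a\phi_b'$ to be smooth compactly supported functions projected onto the empty orbitals. They are bounded by $C\sqrt{nn'}$. For $s$, multiplying all the $s_i$ by a common cutoff function preserves $\sum_i\phi_is_i=0$ and makes them bounded and compactly supported. Such functions remain dense after the finitely many orthogonality conditions are imposed.

It remains to check $S\ge0$. On $L^2(n\,d{\bf r})$, the form $S_0[f]=\iint\gamma^2(f-f')^2$ is the identity minus a finite-rank operator, so it has a positive lower bound on the complement of its null space. On that null space $\gamma f'=\gamma f$, whence $\int yf'd{\bf r}'=f\int y\,d{\bf r}'=0$. As $y$ is a bounded form, $|y[f]|\le CS_0[f]$. The same bound holds for $x=LZL^\dagger$. Hence $\lambda u$, with $M=1+\lambda Z$, obeys (\ref{con}) for small $\lambda$. Both denominators are then $1+O(\lambda)$ uniformly, and $F/\lambda^2\to F_2(u)$. This proves (c).

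We now test the scheme on two cases where exact results are available, (i) jellium and (ii) helium together with all other two-electron systems.

For jellium we take the infimum of $F$ per electron over translation-invariant variables, so that $s=0$. Set $k_F=1$. By scaling, the correlation energy per electron is $e_c=E_c(\lambda)/\lambda^2$ at $\lambda=(4/9\pi)^{1/3}r_s$. For each $\bf q$, $Z_{\bf q}({\bf p},{\bf p}')$ is the real symmetric kernel of a bounded operator on the region $|{\bf p}|<1<|{\bf p}+{\bf q}|$, and it is unchanged when all momenta are reversed. The measure is $dp=2d^3p/[(2\pi)^3n]$, and traces include $\int_q=\int d^3q/[(2\pi)^3n]$. Then
\begin{equation}
\varepsilon={\bf p}\cdot{\bf q}+\tfrac12q^2,\quad S_0=\int dp,\quad S-S_0=\iint Z_{\bf q}\,dp\,dp',\quad W=\tfrac12\int_q nv_q(S-S_0),\quad B=\frac{2nv_q}{\Delta},
\end{equation}
with $v_q=4\pi/q^2$. The exchange $X$ replaces $\bf q$ by $\tilde{\bf q}=-({\bf q}+{\bf p}+{\bf p}')$. At each $\bf q$, $\Pi$ projects onto $1/\Delta$. The field $J$ is again isometric, and $|J|^2$ and $G=g/g_0$ depend only on ${\bf r}-{\bf r}'$.

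At high density we claim that
\begin{equation}
e_c=e_c^{\rm RPA}+\tfrac12\langle B,XB\rangle+o(1)=\frac{1-\ln2}{\pi^2}\ln r_s-0.0469+o(1). \label{gmb}
\end{equation}
The second equality is the known evaluation of the ring sum and of the second-order exchange energy, $\frac12\langle B,XB\rangle=\frac16\ln2-3\zeta(3)/4\pi^2$. It is the Gell-Mann--Brueckner expansion \cite{GMB}. The first equality needs proof, because there is no gap and $\|B\|=\infty$.

We first show that $\xi$ is small at small $q$. At fixed $\varepsilon$ the allowed momenta fill an annulus of area at most $2\pi\varepsilon$. For $q\le3$ we have $\varepsilon\le Cq$, so the density of values of $\varepsilon$ is bounded, and $S_0$ is of order $q$. It follows that
\begin{equation}
\int\frac{dp}{\varepsilon}\le C,\qquad \frac qC\le\iint\frac{dp\,dp'}{\Delta}\le Cq,\qquad \iint\frac{dp\,dp'}{\Delta^{3/2}}\le Cq^{1/2}. \label{lune}
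\end{equation}
For $q>3$ the first two integrals are at most $C/q^2$. Let $P_j$ restrict $q$ to the shell $2^{-j-1}<q\le2^{-j}$ for $j\ge1$, and let $P_0$ restrict it to $q>1/2$. Put $|A|_\infty=\sup_j\|P_jA\|$ and $|A|_1=\sum_j\|P_jA\|$. By Eq.~(\ref{lune}), $|B|_\infty<\infty$.

For $j\ge1$, $XP_jA$ is supported on the set ${\cal E}$ where $\tilde q\le\delta=2^{-j}$, and this forces $q\le3$. At fixed $\bf q$ and ${\bf p}'$, the momentum $\bf p$ is then confined to a ball of radius $\delta$ and to the layer $1-q<|{\bf p}|<1$. So $\cal E$ has measure at most $Cq^2\delta^2$ at fixed $\bf q$. H\"older's inequality and Eq.~(\ref{lune}) give $\iint_{\cal E}\Delta^{-1}\le Cq\delta^{2/3}$. Since $P_j$ commutes with $\Pi$,
\begin{equation}
\|\xi P_j\|^2\le\sup_{\bf q}\frac{\iint_{\cal E}\Delta^{-1}}{\iint\Delta^{-1}}\le C\,2^{-2j/3}.
\end{equation}
Let $f$ be $\xi$ times a bounded function of $\xi$, as are $a_R-1$ and $a_L$. Then $\|P_jfP_l\|\le C2^{-(j+l)/6}$, and so
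\begin{equation}
|fA|_1\le C\sum_l2^{-l/6}\|P_lA\| . \label{compact}
\end{equation}
In particular, if a sequence $A$ is bounded in $|\cdot|_\infty$ and converges in each shell, then $fA$ converges in $|\cdot|_1$. Weak convergence in each shell gives weak convergence of $fA$ in $\cal A$.

Next we switch off $v_q$ for $q<\kappa\sqrt\lambda$ and label the resulting quantities by $\kappa$. Because $S\ge0$, we have $F\ge F_\kappa-O(\kappa^2\lambda^2)$, while $F=F_\kappa$ if $Z$ vanishes at those $q$. For the same reason the RPA energy changes by $O(\kappa^2\lambda^2)$. It is therefore enough to prove the first equality in Eq.~(\ref{gmb}) at fixed $\kappa$, and then let $\kappa\to0$. From here on $C$ may depend on $\kappa$.

The RPA minimizer $Z^\circ$ vanishes below the cutoff. Above it, $Q=1+Z^\circ$ solves
\begin{equation}
Q^{-1}\varepsilon Q^{-1}=\varepsilon+2\lambda V,\qquad V=nv_q|1\rangle\langle1| , \label{ric}
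\end{equation}
so that $Q=\varepsilon^{1/2}\Omega^{-1}\varepsilon^{1/2}$ with $\Omega^2=\varepsilon^{1/2}(\varepsilon+2\lambda V)\varepsilon^{1/2}$. Using $\Omega^{-1}=\frac2\pi\int_0^\infty d\omega\,(\omega^2+\Omega^2)^{-1}$ we find
\begin{equation}
Z^\circ_{\bf q}({\bf p},{\bf p}')=-\frac2\pi\int_0^\infty d\omega\,\frac{2\lambda nv_q}{1+2\lambda nv_q\int dp\,\varepsilon/(\omega^2+\varepsilon^2)}\,\frac{\varepsilon\varepsilon'}{(\omega^2+\varepsilon^2)(\omega^2+\varepsilon'^2)} ,
\end{equation}
where $\varepsilon'=\varepsilon({\bf p}')$. Pointwise, $-Z^\circ$ thus lies between $\lambda B/(1+C\lambda/q^2)$ and $\lambda B$. Also $\varepsilon\le\varepsilon+2\lambda V\le(1+C\lambda/q^2)\varepsilon$, so $(1+C\lambda/q^2)^{-1/2}\le Q\le1$ as operators. Put $K=1-Q^{-1}=Q^{-1}Z^\circ$. Then $Z^\circ/\lambda$ and $K/\lambda$ are bounded in $|\cdot|_\infty$ and tend to $-B$ in each shell.

By Eq.~(\ref{ric}), the quantity $2\langle Z,K\rangle-\langle K,(1+Z)K\rangle+\lambda W_\kappa$ does not depend on $Z$. Setting $Z=Z^\circ$ shows that it equals $E^{\rm RPA}_\kappa$. With $Y=a_RZ$ we obtain the identity
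\begin{align}
F_\kappa-E^{\rm RPA}_\kappa&={\cal B}+T_L+2\langle(a_R-1)K,Z\rangle, \label{id}\\
{\cal B}&=T_R-2\langle Y,K\rangle+\langle K,(1+Z)K\rangle\nonumber\\
&=\langle Y-MK,M^{-1}(Y-MK)\rangle+\langle K,(1+Z-M)K\rangle\ge0 . \label{breg}
\end{align}
We shall see that Eq.~(\ref{id}), divided by $\lambda^2$, tends to
\begin{align}
\Lambda(z)&=\|a_Rz+B\|^2+\|a_Lz\|^2-2\langle(a_R-1)B,z\rangle\nonumber\\
&=\|(1-\xi/2)^{-1/2}(U-\xi B/2)\|^2+\tfrac12\langle B,XB\rangle , \label{lim}
\end{align}
where $z$ is the limit of $Z/\lambda$ and $U=z+B\in\cal A$. The second line follows by completing the square when $B$ is cut off at small $q$, and Eq.~(\ref{compact}) allows that cutoff to be removed. Call $U$ regular if its kernel is bounded and supported where $q$, $1/q$, $1/\varepsilon$ and $1/\varepsilon'$ are bounded. Regular kernels are dense in $\cal A$.

For the upper bound take $Z=Z^\circ+\lambda U$ with $U$ regular, and $M=1+Z$. By Eq.~(\ref{lune}), $\int_q|S-S_0|=O(\lambda)$, so $G=1+O(\lambda)$ uniformly and (\ref{con}) holds for small $\lambda$. The operator $M^{-1}$ is uniformly bounded and tends to one in each shell. By Eq.~(\ref{compact}),
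\begin{equation}
(Y-MK)/\lambda=(a_R-1)Z/\lambda+U-UK\;\to\;a_Rz+B,\qquad a_LZ/\lambda\to a_Lz
\end{equation}
in $\cal A$, with $z=U-B$. The last term of Eq.~(\ref{id}) converges for the same reason. The limit is thus $\Lambda(z)$, which can be brought arbitrarily close to $\frac12\langle B,XB\rangle$.

For the lower bound consider any admissible sequence for which Eq.~(\ref{id}) is at most $C\lambda^2$. Equation (\ref{breg}) gives $|Y|_\infty\le(\Gamma{\cal B})^{1/2}+C\lambda$, and $\|a_LZ\|^2\le\Gamma T_L$. Since $Z=(1-\xi/2)(a_RY+a_L^2Z)$, Eq.~(\ref{compact}) yields
\begin{equation}
|Z|_\infty\le C\left(\lambda+\sqrt{{\cal B}+T_L}\right).
\end{equation}
The last term of Eq.~(\ref{id}) is at most $C\lambda|Z|_\infty$ in magnitude. Hence ${\cal B}+T_L\le C\lambda^2$ and $|Z|_\infty\le C\lambda$. Along a subsequence, $Z/\lambda$ converges weakly in each shell to some $z$, and the last term of Eq.~(\ref{id}), divided by $\lambda^2$, tends to $-2\langle(a_R-1)B,z\rangle$.

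Now insert $A=K+\lambda U_1$, with $U_1$ regular, into Eq.~(\ref{sup}). Using $M\le1+Z$ we get
\begin{equation}
{\cal B}/\lambda^2\ge2\langle(Y-K)/\lambda,U_1\rangle-\|U_1\|^2-2\langle U_1,ZK\rangle/\lambda-\langle U_1,ZU_1\rangle .
\end{equation}
The last two terms are $O(\lambda)$, because $U_1$ involves finitely many shells and $U_1\varepsilon^{-1/2}$ is bounded. Optimizing over $U_1$ gives $\liminf{\cal B}/\lambda^2\ge\|a_Rz+B\|^2$. In particular $z+B\in\cal A$. By the Schwarz inequality and Eq.~(\ref{lune}),
\begin{equation}
\int_q(S-S_0)^2\le C\sum_j2^{-j}\|P_jZ\|^2=O(\lambda^2),
\end{equation}
so $G-1\to0$ in $L^2$. Equation (\ref{test}), with bounded compactly supported $k$, then gives $\liminf T_L/\lambda^2\ge\|a_Lz\|^2$. The lower limit is therefore at least $\Lambda(z)\ge\frac12\langle B,XB\rangle$, and Eq.~(\ref{gmb}) is proved.

At low density we return to physical units and claim that the exchange-correlation energy per electron obeys
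\begin{equation}
-0.9\le\lim_{r_s\to\infty}r_se_{xc}\le-0.8959 . \label{wigner}
\end{equation}
The kinetic terms are nonnegative, so $E_c(\lambda)/\lambda$ decreases to the infimum of $W$ over admissible variables of finite kinetic energy. The lower bound is the argument of Lieb and Narnhofer \cite{LN}. Let $\bar v$ be the interaction of two uniform unit balls of charge of radius $r_s$. Then $v-\bar v\ge0$ has integral $4\pi r_s^2/5$, while $\bar v$ has a nonnegative Fourier transform and $\bar v(0)=6/(5r_s)$. From $g\ge0$ and $S\ge0$ we obtain $\frac n2\int v(g-1)\ge-0.3/r_s-0.6/r_s$.

For the upper bound, let $\bf R$ run over a bcc lattice of density $n$, let $w_\sigma$ be the Gaussian with Fourier transform $e^{-\sigma^2q^2}$, and put
\begin{equation}
g({\bf r})=1+e^{-\tau^2r^2}\Big[n^{-1}\sum_{{\bf R}\ne0}w_\sigma({\bf r}-{\bf R})-1\Big]\ge0 .
\end{equation}
At $\tau=0$ the structure factor is $1-e^{-\sigma^2q^2}$ plus positive Bragg peaks at ${\bf q}\ne0$. For $\tau>0$ it is convolved with a normalized Gaussian, so $S\ge0$ is smooth and $S-1$ decays rapidly. The constant kernel $Z_{\bf q}=(S-S_0)/S_0^2$ reproduces this $S$. It satisfies $1+Z\ge0$, and
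\begin{equation}
\|Z\|^2=\tfrac18\int_q q^2(S-S_0)^2/S_0^3<\infty .
\end{equation}
For $0<\theta<1$, the variables $(1-\theta)Z$ and $M=\theta$ are admissible and have $G\ge\theta$, so their kinetic energy is finite. As $\theta\to0$ and then $\tau\to0$, the interaction energy tends to the Ewald sum
\begin{equation}
\frac n2\sum_{{\bf q}\ne0}v_qe^{-\sigma^2q^2}-\frac12\int\frac{d^3q}{(2\pi)^3}v_qe^{-\sigma^2q^2},
\end{equation}
taken over the reciprocal lattice. As $\sigma\to0$ this becomes the Madelung energy $-0.89593/r_s$, which proves Eq.~(\ref{wigner}).

The exact low-density limit obeys the same two bounds \cite{LN,UEG}. After the exchange energy $-0.45817/r_s$ is subtracted, the limiting error in $e_c$ is therefore below 1\%. This completes (d). For comparison, the STLS error quoted in Ref.~\cite{DWG} grows with $r_s$ and approaches 7\% at $r_s=50$.

For two electrons there is a single occupied orbital $\phi>0$, and we write $\Phi=\phi\phi'$. Then $s=0$, and Eq.~(\ref{n2}) reads $\Phi(G-1)=\sum_{ab}Z_{ab}\phi_a\phi_b'$. Thus $x$ determines $Z$, so $\Pi=1$, and $X=1$ because $Z$ is symmetric. Consequently $a_R=0$ and $a_L=\sqrt2$. Here $D^\dagger D$ is $h$ minus its lowest eigenvalue, so $J[a_LZ]=\frac12\Phi\nabla G$ and
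\begin{equation}
T_R=0,\qquad T_L=\frac14\iint\frac{\Phi^2|\nabla G|^2}{\min(G,\Gamma)}\ge I(G)\equiv\iint\Phi^2|\nabla\sqrt G|^2 , \label{two}
\end{equation}
with equality when $G\le\Gamma$. The singlet $\Psi=\Phi\sqrt G$ has density $n$ and pair density $n_2$, and its kinetic energy is exactly $T_s+I(G)$. Hence $E_c\ge E_c^{\rm exact}$.

Conversely, the search in Eq.~(\ref{exact}) may be restricted to such singlets, since replacing $\Psi$ by the square root of its spin-summed modulus squared cannot raise the energy. If $G$ is bounded and $I(G)$ is finite, then $Z\in\cal A$. The conditions (\ref{con}) hold with $M=0$, because $S$ is a true covariance, and for two electrons $S\ge0$ is equivalent to $1+Z\ge0$. So $E_c=E_c^{\rm exact}$ whenever the exact $G$ is at most $\Gamma$.

If the exact $G$ is unbounded, split it as $G_t+H_t$, with $G_t=tG/(t+G)$ and $H_t=G^2/(t+G)$. Differentiation gives $I(G_t)\le I(G)$, and dominated convergence gives $I(H_t)\to0$ as $t\to\infty$. Put $d({\bf r})=\int H_t\phi'^2d{\bf r}'\le1$ and $m=\int d\,\phi^2$, so that $m\to0$. Then $\tilde G=G_t+dd'/m$ is bounded and has the same marginals as $G$. The Schwarz inequality shows that $I$ is subadditive, and that $I(dd'/m)=\int\phi^2|\nabla\sqrt d|^2\le I(H_t)$. By Hardy's inequality, the Coulomb energy of the term $dd'/m$ is at most $C[m+I(H_t)]$. Thus $\tilde G$ has energy at most $E_c^{\rm exact}+o(1)$, and Eq.~(\ref{two}) is an equality for it once $\Gamma$ is large enough. This proves (e).

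Given the exact KS potential, CRL therefore converges to the exact density-functional correlation energy of He, of H$^-$, and of H$_2$ at any bond length. The ISTLS error for He was 5\% in Ref.~\cite{DWG}. A later implementation gave $-42.3$ mH for He and $-36.4$ mH for H$^-$, against reference values of $-42.0$ mH for both \cite{GD}.

In summary, Eqs.~(\ref{n2}), (\ref{xi}), (\ref{F}) and (\ref{con}) define a convex, size-consistent scheme for the correlation energy and pair distribution of an inhomogeneous system. It is guaranteed to have a physical solution for a finite gapped system, and it has controlled errors at weak coupling, at both ends of the jellium density range, and for two electrons. Its accuracy for slabs and larger atoms at ordinary densities remains to be tested numerically, and we make no claim about it. The scheme is restricted to closed shells and gives no dynamic response. It also costs more than ISTLS, since $Z$ has as many entries as a coupled-cluster doubles amplitude. The energy is unique, but we have not shown that the minimizer always is. Finally, our existence and weak-coupling proofs need a finite $\Gamma$, whereas exactness for all two-electron systems at once needs $\Gamma\to\infty$. Since $\xi$ vanishes on amplitudes that couple separate bodies, those amplitudes enter the kinetic energy through the ring term alone, which makes van der Waals systems a natural next application.

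\begin{thebibliography}{99}
\bibitem{DWG} J. F. Dobson, J. Wang and T. Gould, Phys. Rev. B {\bf 66}, 081108(R) (2002). We quote the numbers in arXiv:cond-mat/0111447.
\bibitem{STLS} K. S. Singwi, M. P. Tosi, R. H. Land and A. Sj\"olander, Phys. Rev. {\bf 176}, 589 (1968).
\bibitem{Constantin} L. A. Constantin, J. M. Pitarke, J. F. Dobson, A. Garcia-Lekue and J. P. Perdew, Phys. Rev. Lett. {\bf 100}, 036401 (2008).
\bibitem{GD} T. Gould and J. F. Dobson, arXiv:1204.4263 (2012).
\bibitem{HG} A. He{\ss}elmann and A. G\"orling, Mol. Phys. {\bf 108}, 359 (2010).
\bibitem{Colonna} N. Colonna, M. Hellgren and S. de Gironcoli, Phys. Rev. B {\bf 90}, 125150 (2014).
\bibitem{ISI} M. Seidl, J. P. Perdew and S. Kurth, Phys. Rev. Lett. {\bf 84}, 5070 (2000).
\bibitem{CC} R. J. Bartlett and M. Musia{\l}, Rev. Mod. Phys. {\bf 79}, 291 (2007).
\bibitem{Hastings} M. B. Hastings, arXiv:2205.12325 (2022); arXiv:2412.03564 (2024).
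\bibitem{Nakata} M. Nakata, arXiv:2612.00908 (2026).
\bibitem{Size} M. Nakata and K. Yasuda, Phys. Rev. A {\bf 80}, 042109 (2009); H. van Aggelen {\it et al.}, Phys. Chem. Chem. Phys. {\bf 11}, 5558 (2009).
\bibitem{PDFT} P. Ziesche, Phys. Lett. A {\bf 195}, 213 (1994). See also F. Furche, Phys. Rev. A {\bf 70}, 022514 (2004).
\bibitem{Plasmon} F. Furche, J. Chem. Phys. {\bf 129}, 114105 (2008); G. E. Scuseria, T. M. Henderson and D. C. Sorensen, {\it ibid.} {\bf 129}, 231101 (2008).
\bibitem{HNC} E. Krotscheck, W. Kohn and G.-X. Qian, Phys. Rev. B {\bf 32}, 5693 (1985); B. Davoudi, R. Asgari, M. Polini and M. P. Tosi, arXiv:cond-mat/0305281 (2003).
\bibitem{ORPA} H. C. Andersen and D. Chandler, J. Chem. Phys. {\bf 57}, 1918 (1972); J. P. Donley {\it et al.}, arXiv:1501.01264 (2015).
\bibitem{KhooYing} Y. Khoo and L. Ying, SIAM J. Sci. Comput. {\bf 41}, B773 (2019).
\bibitem{Levy} M. Levy, Proc. Natl. Acad. Sci. USA {\bf 76}, 6062 (1979).
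\bibitem{LO} E. H. Lieb and S. Oxford, Int. J. Quantum Chem. {\bf 19}, 427 (1981).
\bibitem{LLS22} M. Lewin, E. H. Lieb and R. Seiringer, Lett. Math. Phys. {\bf 112}, 92 (2022); arXiv:2203.12473.
\bibitem{GL} A. G\"orling and M. Levy, Phys. Rev. B {\bf 47}, 13105 (1993); Phys. Rev. A {\bf 50}, 196 (1994).
\bibitem{GMB} M. Gell-Mann and K. A. Brueckner, Phys. Rev. {\bf 106}, 364 (1957); L. Onsager, L. Mittag and M. J. Stephen, Ann. Phys. (Leipzig) {\bf 18}, 71 (1966). A proof for the exact jellium energy has been announced in arXiv:2612.34140 (2026).
\bibitem{LN} E. H. Lieb and H. Narnhofer, J. Stat. Phys. {\bf 12}, 291 (1975).
\bibitem{UEG} M. Lewin, E. H. Lieb and R. Seiringer, J. \'Ec. polytech. Math. {\bf 5}, 79 (2018); Phys. Rev. B {\bf 100}, 035127 (2019).
\end{thebibliography}

\end{document}
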